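\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathrsfs}
\usepackage{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cs}{\mathbin{\#}}

\title{Polytopes whose facets are simplicial prisms: A short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $d$-polytope is \emph{prismatical} if each of its facets has the combinatorial type of $\Delta^{d-2}\times\Delta^1$.
Castillo, Pineda-Villavicencio and Samper showed that such polytopes exist only for $d\le4$.
For $d=4$ they described those with six, eight, ten or fourteen facets, and found connected-sum-prime ones with every larger even number of facets and with twelve.
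We give a short elementary proof of their whole theorem.
In dimension four, two lemmas show that a prime example with fewer than sixteen facets is $\Delta^2\times\Delta^2$ or has twelve facets, and this settles all the small cases at once.
In higher dimensions, we slice the dual polytope by hyperplanes and look at a slice that cuts off as few vertices as possible.
\end{abstract}

\section{Introduction}

A polytope is \emph{equifacetted} if its facets have a single combinatorial type.
Simplices and cubes occur as this type in every dimension, but many polytopes do not occur at all.
Perles and Shephard~\cite{PerShe67} named the latter \emph{nonfacets}, and asked for a simple nonfacet in each dimension from four on.
Barnette~\cite{Bar69} supplied examples in dimension four.
Recently Castillo, Pineda-Villavicencio and Samper~\cite{CPS26} answered the question in full: the prism over a simplex is a nonfacet once its dimension is at least four.
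This is one part of a structure theorem, and the aim of this note is to prove all of that theorem more simply.

We keep the terminology of~\cite{CPS26}.
Polytopes are convex, $\Delta^k$ is the $k$-simplex, and $\cong$ denotes combinatorial isomorphism.

\begin{definition}[Prismatical polytopes]
A \emph{prism} is a polytope isomorphic to some $\Delta^k\times\Delta^1$.
For $d\ge2$, the class $\mathscr P_d$ of \emph{prismatical} $d$-polytopes consists of the $d$-polytopes that have only prisms as facets.
\end{definition}

\begin{definition}[Connected sums]
Suppose that two $d$-polytopes $\mathsf P_1$ and $\mathsf P_2$ lie on opposite sides of a common facet $\mathsf W$, and that $\mathsf P=\mathsf P_1\cup\mathsf P_2$ is a polytope whose facets are those of $\mathsf P_1$ and $\mathsf P_2$ with $\mathsf W$ omitted.
Then $\mathsf P$ is a \emph{connected sum} $\mathsf P_1\cs\mathsf P_2$ along $\mathsf W$.
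A member of $\mathscr P_4$ is \emph{connected-sum-prime}, or just \emph{prime}, if it is not a connected sum along a triangular prism.
\end{definition}

The basic example is $\mathsf B:=\Delta^2\times\Delta^2$, a simple prismatical $4$-polytope with six facets.

\begin{theorem}[{\cite[Thm.~1.4]{CPS26}}]\label{thm:main}
The following hold.
\begin{enumerate}[{\rm (i)}]
\item $\mathscr P_2$ consists of all polygons.
\item $\mathscr P_3$ consists of the cubical $3$-polytopes.
\item A prismatical polytope of dimension at least four that is simple is isomorphic to $\mathsf B$. So is a member of $\mathscr P_4$ with six facets.
\item No member of $\mathscr P_4$ has eight facets.
\item A member of $\mathscr P_4$ with ten facets is isomorphic to $\mathsf B\cs\mathsf B$, and is not prime.
\item A member of $\mathscr P_4$ with fourteen facets is isomorphic to a connected sum of three copies of $\mathsf B$, and is not prime.
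\item For every even $n\ge12$ other than $14$, some prime member of $\mathscr P_4$ has $n$ facets.
\item $\mathscr P_d=\varnothing$ for $d\ge5$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) only say that $\Delta^0\times\Delta^1$ is a segment and $\Delta^1\times\Delta^1$ is a square.
We now compare our proofs of the other parts with those in~\cite{CPS26}, which are the only earlier ones we know.

There, parts (iii)--(vi) have four separate proofs.
The first uses the Lower Bound Theorem and the classification of $d$-polytopes with $d+2$ facets, and the last is a case analysis that fills an appendix.
Here all four follow from Lemmas~\ref{lem:simple} and~\ref{lem:nonsimple}.
The main new observation is that a simple vertex of a prime polytope other than $\mathsf B$ produces a planar $4$-cycle that is not a face, and that sixteen facets meet this cycle.
The $3\times3$ array of vertices in which we find the cycle appears in \cite[Lem.~3.3]{CPS26}, under the stronger hypothesis of two simple vertices on a triangle.
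The count in Lemma~\ref{lem:nonsimple} is that of \cite[Lem.~3.2]{CPS26}.
The two vertex types and the congruence in that lemma come from \cite[Lem.~A.2]{CPS26}; we need only a special case, which has a quick proof.

For part (vii) we use the same polytopes as~\cite{CPS26}, which come from a construction of Pfeifle, Pilaud and Santos~\cite[Sec.~2.2]{PfePilSan12}.
Only the proof of primality is new: we read it off the list of $2$-faces.

For part (viii), the proof in~\cite{CPS26} attaches to each facet the point where the lines through its lateral edges meet, normalises projectively, studies the facets visible from these points, and ends at a leaf of a spanning tree.
Our hyperplanes are the polars of those points, and our minimal halfspace takes the place of the leaf, so the underlying idea is theirs.
In the dual polytope, however, the hyperplanes exist for trivial reasons and separate by themselves, so concurrency, normalisation and visibility are not needed.

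No result of \cite{CPS26} or \cite{PfePilSan12} is used below.

\section{Preliminaries}

We write $f_k(\mathsf P)$ for the number of $k$-faces of $\mathsf P$.
We use Euler's formula for $3$-polytopes, the connectedness of the graph and of the dual graph of a polytope, and the elementary properties of faces, sections, vertex figures and duality; see~\cite{Gru03}.

A \emph{triangle} or \emph{quadrilateral} of a polytope always means a $2$-face.
Opposite vertices of a quadrilateral are nonadjacent, and the quadrilateral is the smallest face containing both.
In a triangular prism, each vertex lies in exactly one triangle and two quadrilaterals, and each $4$-cycle bounds a quadrilateral.

A simplicial polytope can be cut along a missing facet; see for instance~\cite{NPUY}.
We need the analogue for prisms.

\begin{definition}
A \emph{frame} in a $4$-polytope $\mathsf P$ is a set of six vertices $a_1,a_2,a_3,b_1,b_2,b_3$ such that $[a_1,a_2,a_3]$ and $[b_1,b_2,b_3]$ are triangles of $\mathsf P$, and $a_ia_jb_jb_i$ bounds a quadrilateral of $\mathsf P$ for all $i<j$.
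\end{definition}

\begin{lemma}\label{lem:frame}
A polytope $\mathsf P\in\mathscr P_4$ is prime if and only if every frame in $\mathsf P$ is the vertex set of a facet.
\end{lemma}

\begin{proof}
Suppose that $\mathsf P$ is a connected sum along a prism $\mathsf W$.
Each $2$-face of $\mathsf W$ is a face of a second facet of either summand, and hence a face of $\mathsf P$.
So the vertices of $\mathsf W$ form a frame, and $\mathsf W$ is not a facet of $\mathsf P$.

Conversely, take a frame.
Two of its quadrilaterals share an edge and cover its six vertices, so it spans a hyperplane $H$.
Its five $2$-faces are facets of the $3$-polytope $\mathsf W:=\mathsf P\cap H$, and each of their edges lies in two of them.
As the dual graph of $\mathsf W$ is connected, there are no other facets, and $\mathsf W$ is a prism with the frame as its vertex set.
If $\mathsf W$ is not a facet of $\mathsf P$, then $H$ meets the interior of $\mathsf P$, and $H\cap\partial\mathsf P$ is the union of the five $2$-faces.
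Thus $H$ cuts through no facet of $\mathsf P$, and $\mathsf P$ is the connected sum of the two parts into which $H$ divides it.
\end{proof}

If $\mathsf P\in\mathscr P_4$ is a connected sum $\mathsf P_1\cs\mathsf P_2$ along a prism, then both summands are prismatical and
\begin{equation}\label{eq:additive}
f_3(\mathsf P)-2=\bigl(f_3(\mathsf P_1)-2\bigr)+\bigl(f_3(\mathsf P_2)-2\bigr).
\end{equation}
The summands have fewer facets than $\mathsf P$, so every member of $\mathscr P_4$ is an iterated connected sum of prime ones.

\section{Dimension four}

\subsection{Small number of facets}

A vertex of a $4$-polytope is \emph{simple} if it has four neighbours, or equivalently if it lies in four facets.
Our two lemmas treat polytopes with and without such a vertex.

\begin{lemma}\label{lem:simple}
Let $\mathsf P\in\mathscr P_4$ be prime and have a simple vertex.
If $\mathsf P\not\cong\mathsf B$, then $f_3(\mathsf P)\ge16$ and $\mathsf P$ is not simple.
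\end{lemma}

\begin{proof}
Let $x_{00}$ be a simple vertex.
Any three of its four edges lie in a facet, so exactly one pair among the three spans a triangle.
Hence there are two triangles at $x_{00}$, say $[x_{00},x_{01},x_{02}]$ and $[x_{00},x_{10},x_{20}]$, and they have no common edge.
For $i,j\in\{1,2\}$ the vertices $x_{i0},x_{00},x_{0j}$ lie in a quadrilateral; call its fourth vertex $x_{ij}$.
We obtain nine distinct vertices
\[
\begin{matrix}
x_{00}&x_{01}&x_{02}\\
x_{10}&x_{11}&x_{12}\\
x_{20}&x_{21}&x_{22}
\end{matrix}
\]
The facet through $x_{00},x_{01},x_{02},x_{i0}$ is a prism whose triangles are rows $0$ and $i$, and the same holds for columns.
So all rows and columns are triangles of $\mathsf P$, and all $2\times2$ subarrays are quadrilaterals of $\mathsf P$, except possibly the $4$-cycle
\[
Z:=x_{11}x_{12}x_{22}x_{21}.
\]

Suppose that $Z$ bounds a face too.
Then any two rows and any two columns form a frame, and hence a facet by Lemma~\ref{lem:frame}.
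Each ridge of these six facets lies in two of them, so $\mathsf P$ has no other facet, and $\mathsf P\cong\mathsf B$.
Therefore $Z$ does not bound a face.

\smallskip
\textbf{No facet contains two opposite vertices of $Z$.}
Rows $1$ and $2$ are covered by two quadrilaterals that share the edge $[x_{10},x_{20}]$, so they span a hyperplane.
Likewise, columns $1$ and $2$ span a hyperplane.
These hyperplanes differ: otherwise they would contain $x_{10},x_{11},x_{01}$, hence $x_{00}$, and also all four neighbours of $x_{00}$.
So $Z$ is planar.
Since it consists of edges of $\mathsf P$, it is the boundary of a convex quadrangle, and its diagonals cross.
A facet containing one diagonal contains the crossing point, and hence all of $Z$.
This is impossible, because every $4$-cycle in a prism bounds a face.

\smallskip
\textbf{If $z,z'$ are adjacent on $Z$, then at least four facets contain $z$ but not $z'$.}
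By symmetry let $z=x_{11}$ and $z'=x_{21}$.
The facets containing the edge $\mathsf e:=[x_{11},x_{12}]$ all miss $x_{21}$, so we may assume that there are only three of them.
Then $\mathsf e$ lies in three ridges, any two of which share a facet.
One is the triangle in row $1$, so the other two are quadrilaterals, and one of these is $[x_{01},x_{02},x_{12},x_{11}]$.
Let $\mathsf G$ be the facet containing both quadrilaterals, and let $\mathsf T$ be its triangle at $x_{11}$.
Then $\mathsf T$ contains the two edges of $\mathsf G$ at $x_{11}$ other than $\mathsf e$, so $x_{01}\in\mathsf T$ and $x_{12}\notin\mathsf T$.

Let $\mathsf G'$ be the other facet containing $\mathsf T$.
It misses $x_{12}$, since $\mathsf G\cap\mathsf G'=\mathsf T$.
It also misses $x_{21}$: otherwise column $1$ would be its unique triangle at $x_{11}$, namely $\mathsf T$, whereas $x_{21}\notin\mathsf G$.
So $\mathsf G'$ is the fourth facet we need.

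\smallskip
Now orient $Z$.
A facet that meets $Z$ does so in a vertex or an edge, so it contains exactly one vertex of $Z$ without containing the next.
Hence $f_3(\mathsf P)\ge4\cdot4$.
Finally, $z$ lies in four facets that miss $z'$ and in further facets that contain $z'$, so $z$ is not simple.
\end{proof}

\begin{lemma}\label{lem:nonsimple}
If $\mathsf P\in\mathscr P_4$ has no simple vertex, then $f_3(\mathsf P)=12$ or $f_3(\mathsf P)\ge16$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex, of degree $k\ge5$.
Prisms are simple, so the vertex figure $\mathsf P/v$ is a simplicial $3$-polytope, and $v$ lies in $2k-4\ge6$ facets.
Each of them has two quadrilaterals at $v$, and each quadrilateral lies in two facets.
So $v$ lies in $2k-4$ quadrilaterals, whose vertices opposite $v$ are distinct nonneighbours of $v$.
Thus
\[
f_0\ge1+k+(2k-4)=3k-3.
\]
Counting vertex--facet incidences gives $6f_3\ge6f_0$, with equality only if all degrees are five.
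If some degree is at least six, then $f_3>f_0\ge15$.
Otherwise $f_3=f_0\ge12$, and every vertex figure is a triangular bipyramid.
In this case we show that each vertex lies in exactly one $4$-clique of the graph of $\mathsf P$.
Then $4$ divides $f_0$, and the lemma follows.

Identify the neighbours of $v$ with the vertices of $\mathsf P/v$, and call the two apices $w,w'$ the \emph{poles} of $v$.
A neighbour is a pole when the edge joining it to $v$ lies in exactly three facets, so this relation is symmetric.
\emph{Mark} the edges of $\mathsf P/v$ that come from triangles of $\mathsf P$.
Each facet of $\mathsf P/v$ has exactly one marked edge.
With $s,t,u$ a suitable labelling of the equator, the marked edges are therefore
\[
\text{type A: }\ st,\ tu,\ us,\qquad\text{or}\qquad\text{type B: }\ uw,\ uw',\ st.
\]
Indeed, if an edge $uw$ at a pole is marked, then so is $st$, and then so is $uw'$.
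The unmarked edges of $\mathsf P/v$ join opposite vertices of quadrilaterals of $\mathsf P$.
So the adjacent pairs among the neighbours of $v$ are the marked ones and possibly $ww'$.

If $v$ has type A, then $\{v,s,t,u\}$ is the only $4$-clique containing $v$.
If $v$ has type B, the only candidate is $\{v,u,w,w'\}$, and we must show that $w$ and $w'$ are adjacent.
The edges $vw$ and $vw'$ of $\mathsf P/u$ are marked.
If $u$ had type B, then $w$ would be a pole of $u$ as well as of $v$.
Then $u$ and $v$ would be the two poles of $w$, although the triangle $[u,v,w]$ makes them adjacent in $\mathsf P/w$.
So $u$ has type A, with equator $v,w,w'$, and $w$ is adjacent to $w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) for $d=4$, and of (iv)--(vi)]
In a connected sum, a vertex of the gluing prism lies in at least $3+3$ facets.
So a simple member of $\mathscr P_4$ is prime, and it is isomorphic to $\mathsf B$ by Lemma~\ref{lem:simple}.

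By the two lemmas, a prime member of $\mathscr P_4$ has $f_3-2=4$, $f_3-2=10$ or $f_3-2\ge14$, and in the first case it is isomorphic to $\mathsf B$.
By \eqref{eq:additive}, for any member of $\mathscr P_4$ the number $f_3-2$ is the sum of these values over its prime summands.
For $f_3=6,8,10,14$ this sum is $4,6,8,12$.
The value $6$ cannot be reached, and the others arise only as
\[
4,\qquad 4+4,\qquad 4+4+4.
\]
Lastly, $\mathsf B\cs\mathsf B$ has only one combinatorial type, since any isomorphism between two facets of $\mathsf B$ extends to an automorphism of $\mathsf B$.
\end{proof}

\subsection{Infinite families of prime examples}

We recall the construction from \cite{CPS26,PfePilSan12}.
Let $\mathsf R=\{x\in\R^2:\alpha_i(x)\le1,\ i=1,2,3\}$ be a triangle, with the $\alpha_i$ linear.
Let $\mathsf S\subset\R^2$ be a $k$-gon, and let $\mathcal T$ be a triangulation of $\mathsf S$ with $m$ triangles that subdivides no edge of $\mathsf S$ and uses no diagonal of $\mathsf S$.
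Suppose that $\psi\colon\mathsf S\to\R$ is concave, equals $1$ on $\partial\mathsf S$, and has the triangles $\mathsf C$ of $\mathcal T$ as its maximal domains of linearity.
Then $\psi=\min_{\mathsf C}\ell_{\mathsf C}\ge1$, where $\ell_{\mathsf C}$ is the affine function that agrees with $\psi$ on $\mathsf C$.
For $X\subseteq\mathsf R$ and $Y\subseteq\mathsf S$ put
\[
\langle X,Y\rangle:=\{(\psi(y)r,\,y):r\in X,\ y\in Y\}\subset\R^4.
\]

\begin{proposition}\label{prop:family}
The set $\mathsf P:=\langle\mathsf R,\mathsf S\rangle$ is a prime prismatical $4$-polytope with $k+3m$ facets.
\end{proposition}

\begin{proof}
The set $\mathsf P$ is bounded, contains $\mathsf R\times\mathsf S$, and is defined by $y\in\mathsf S$ and the $3m$ inequalities $\alpha_i(x)\le\ell_{\mathsf C}(y)$.
So it is a $4$-polytope.
The inequality of an edge $\mathsf e$ of $\mathsf S$ is tight on the prism $\langle\mathsf R,\mathsf e\rangle=\mathsf R\times\mathsf e$.
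The inequality $\alpha_i(x)\le\ell_{\mathsf C}(y)$ is tight on $\langle\mathsf g,\mathsf C\rangle$, where $\mathsf g=[r,r']$ is the edge of $\mathsf R$ on which $\alpha_i=1$.
This set is a prism too, being the image of $\{(s,y):y\in\mathsf C,\ 0\le s\le\ell_{\mathsf C}(y)\}$ under the injective affine map $(s,y)\mapsto(\ell_{\mathsf C}(y)r+s(r'-r),\,y)$.
These $k+3m$ prisms are the facets of $\mathsf P$.

It follows that the triangles of $\mathsf P$ are the sets $\langle\mathsf R,v\rangle$ and $\langle r,\mathsf C\rangle$, with $v$ a vertex of $\mathsf S$ and $r$ a vertex of $\mathsf R$.
The quadrilaterals are the sets $\langle\mathsf g,\mathsf e\rangle$, with $\mathsf g$ an edge of $\mathsf R$ and $\mathsf e$ an edge of $\mathcal T$.

In a frame, each edge of one triangle is opposite, in a quadrilateral, to an edge of the other.
If the first triangle is $\langle\mathsf R,v\rangle$, then the second has an edge $\langle\mathsf g,w\rangle$ with $[v,w]$ an edge of $\mathcal T$, so it is $\langle\mathsf R,w\rangle$.
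As $\mathcal T$ uses no diagonal, $[v,w]$ is an edge of $\mathsf S$, and the frame spans the facet $\langle\mathsf R,[v,w]\rangle$.
If the first triangle is $\langle r,\mathsf C\rangle$, then for each edge $\mathsf e$ of $\mathsf C$ the second has an edge $\langle r',\mathsf e\rangle$ with $r'\ne r$.
So it is $\langle r',\mathsf C\rangle$, and the frame spans the facet $\langle[r,r'],\mathsf C\rangle$.
By Lemma~\ref{lem:frame}, $\mathsf P$ is prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(vii)]
Let $k\ge3$, and let the graph of $\psi$ be the roof of a pyramid whose apex lies above an interior point of $\mathsf S$.
Then $m=k$, which gives $4k$ facets.
Subdividing one triangle at an interior point, and raising $\psi$ slightly at that point, gives $m=k+2$ and $4k+6$ facets.
Every even $n\ge12$ other than $14$ has one of these two forms.
\end{proof}

\section{Dimension greater than four}

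Assume that $\mathsf P\in\mathscr P_d$ with $d\ge5$, and let $\mathsf Q\subset\R^d$ be a polytope dual to $\mathsf P$.
Call an edge of $\mathsf Q$ \emph{vertical} if the corresponding ridge of $\mathsf P$ is a simplex, and \emph{horizontal} otherwise.
The facets of $\Delta^{d-2}\times\Delta^1$ are two disjoint simplices and $d-1$ prisms $\Delta^{d-3}\times\Delta^1$ with no common vertex.
Dually, each vertex $x$ of $\mathsf Q$ has two vertical edges, which lie in no common $2$-face, and $d-1$ horizontal edges, which lie in no common facet.

\begin{lemma}\label{lem:local}
The horizontal edges at $x$ span a hyperplane $H_x$, and they are precisely the edges of the section $\mathsf Q\cap H_x$ at $x$.
The two vertical neighbours of $x$ lie strictly on opposite sides of $H_x$.
\end{lemma}

\begin{proof}
The $d$ endpoints of these edges lie in some hyperplane $H$.
They lie in no common facet, so $H$ does not support $\mathsf Q$.
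Hence $x$ has a neighbour in each open side of $H$, and these must be its two vertical neighbours.
An edge of $\mathsf Q\cap H$ at $x$ is either an edge of $\mathsf Q$, or the section of a $2$-face whose two edges at $x$ go to opposite open sides of $H$.
The latter is impossible, as the vertical edges share no $2$-face.
So the edges of the $(d-1)$-polytope $\mathsf Q\cap H$ at $x$ are the horizontal ones, and in particular they span $H$.
\end{proof}

Let $C_x$ be the connected component of $x$ in the graph formed by the horizontal edges.
The next lemma, which fails for $d=4$, says that $H_x$ cuts through no edge of $\mathsf Q$; thus $H_x$ defines a \emph{split} in the sense of~\cite{HerJos08}.

\begin{lemma}\label{lem:global}
The graph of $\mathsf Q\cap H_x$ is $C_x$.
\end{lemma}

\begin{proof}
We first show that $H_x=H_y$ for every horizontal edge $[x,y]$.
The corresponding ridge $\Delta^{d-3}\times\Delta^1$ of $\mathsf P$ has $d-2$ faces of type $\Delta^{d-4}\times\Delta^1$.
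Since $d\ge5$, these are not simplices, so no ridge containing one of them is a simplex.
Dually, $[x,y]$ lies in $d-2$ two-dimensional faces of $\mathsf Q$ that have only horizontal edges.
Each of them is affinely spanned by $[x,y]$ and one more horizontal edge at $x$, and each of the $d-2$ other horizontal edges at $x$ occurs once.
So the affine hull of their union is $H_x$, and by symmetry it is $H_y$.

Thus $H_z=H_x$ for every vertex $z$ of $C_x$.
By Lemma~\ref{lem:local}, the edges of $\mathsf Q\cap H_x$ at $z$ are the edges of $C_x$ at $z$.
Since the graph of $\mathsf Q\cap H_x$ is connected, it equals $C_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(viii)]
Choose a vertex $x$ and an open side $H^+$ of $H_x$ so that $H^+$ contains as few vertices of $\mathsf Q$ as possible.
Let $y$ be the vertical neighbour of $x$ in $H^+$.
The components $C_x$ and $C_y$ are disjoint, since $y\notin H_x$.
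By Lemma~\ref{lem:global}, an edge of $\mathsf Q$ that meets $H_x$ has an endpoint in $C_x$.
So the connected graph $C_y$ avoids $H_x$ and lies in $H^+$, and so does its convex hull $\mathsf Q\cap H_y$.

The convex set $\mathsf Q\setminus H^+$ therefore misses $H_y$, and lies in one open side of $H_y$.
All the vertices in the other open side belong to $H^+$, and $y$ is not among them.
This contradicts the choice of $H^+$.
\end{proof}

Part (viii) also disposes of the dimensions $d\ge5$ in part (iii), so Theorem~\ref{thm:main} is proved.

\end{document}
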